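\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\title{Monochromatic Multilinear Expressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the pattern $\{xy,xy+x,xy+y,xy+x+y\}$ is not partition regular over $\N$, and we give a $2$-coloring of $\N$ under which no four large integers have all their multilinear expressions in one color. Thus the finite form of Erd\H{o}s's question on multilinear expressions has a negative answer, in contrast with the finite form of his question on sums and products. We also show that $\{x,y,x(y+2),(x+2)y\}$ is not partition regular, answering a question of Di Nasso, Luperi Baglini, Mennuni, Ragosta and Vegnuti.
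\end{abstract}

\section{Introduction}\label{section:introduction}

By a \emph{pattern} we mean a finite set $\F$ of polynomials with rational coefficients. We call $\F$ \emph{partition regular} over $\N=\{1,2,\dots\}$ if, for every finite coloring of $\N$, there are infinitely many choices of the variables in $\N$ at which the members of $\F$ take positive integer values of a single color. The first example is Schur's pattern $\{x,y,x+y\}$. Rado \cite{rado} settled the linear theory, and Hindman \cite{hindman74} proved that one can even find an infinite sequence whose finite sums share a color.

Erd\H{o}s \cite{erdos} asked whether every $2$-coloring of $\N$ admits an infinite sequence whose finite sums and finite products all share a color. He also asked the same for the following larger family.

\begin{definition}
A \emph{multilinear expression} in $x_1,\dots,x_k$ is a sum $\sum_{S\in\mathcal S}\prod_{i\in S}x_i$, where $\mathcal S$ is a nonempty family of nonempty subsets of $\{1,\dots,k\}$.
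\end{definition}

For two variables there are seven of these:
\[
x,\quad y,\quad x+y,\quad xy,\quad xy+x,\quad xy+y,\quad xy+x+y.
\]

Hindman \cite{hindman80} showed that both questions have a negative answer for infinite sequences. For finite sequences he conjectured \cite{hindman79} that sums and products can always be made monochromatic. Moreira \cite{moreira} obtained $\{x,x+y,xy\}$, and Bowen \cite{bowen} treated $\{x,y,x+y,xy\}$ and longer patterns in two colors. Bowen and Sabok \cite{bs} and Alweiss \cite{alweiss} worked over $\Q$, the latter with any number of variables. In September 2026 the full conjecture over $\N$ was proved in a preprint of OpenAI \cite{openai}. So the counterexample for infinite sequences was no guide to the finite problem.

This leaves the finite form of the multilinear question, which as far as we know has remained open. Several positive results involve expressions in which a variable occurs more than once. Barrett, Lupini and Moreira \cite{blm} found $\{x,x+y,xy+x+y\}$ in $\Z$. Goswami \cite{goswami} found $\{x,y,xy,xy+x\}$ in $\N$. Di Nasso, Luperi Baglini, Mennuni, Ragosta and Vegnuti \cite{dlmrv} extended Goswami's theorem to infinite sequences and to expressions such as $x+xy+xyz$.

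We show that the answer is nevertheless negative, already for two variables.

\begin{theorem}\label{thm:five}
Color each real $n\ge 1$ by $\lfloor 3n\ln n\rfloor \bmod 5$. Then there are no reals $x,y\ge 2$ for which $\{xy,xy+x,xy+y,xy+x+y\}$ is monochromatic. In particular, this pattern is not partition regular over $\N$.
\end{theorem}

Erd\H{o}s posed his question for two colors. That version fails as well, with four variables.

\begin{theorem}\label{thm:two}
Color $n\in\N$ by $\lfloor \tfrac12 n\ln n\rfloor \bmod 2$. If $x_1,x_2,x_3,x_4>150$, then the multilinear expressions in $x_1,x_2,x_3,x_4$ do not all have the same color.
\end{theorem}

Any $154$ distinct positive integers include four that exceed $150$, so we get the following.

\begin{corollary}
There is a $2$-coloring of $\N$ under which no $154$ distinct integers have all their multilinear expressions in one color.
\end{corollary}

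One may next ask which extensions of $\{x,y,x+y,xy\}$ remain possible if we allow arbitrary coefficients. Call a pattern in $\Q[x,y]$ \emph{bilinear} if its members have degree at most one in each variable, and \emph{symmetric} if it is preserved by exchanging $x$ and $y$. Up to an affine change of variables, only proper subsets of the seven expressions above can occur.

\begin{theorem}\label{thm:sym}
Let $\F$ be a symmetric bilinear pattern that contains $x$, $y$, and a polynomial with an $xy$ term. Suppose that $\F$ is partition regular over $\N$. Then there are rationals $a>0$ and $r$ such that, with $X=x-r$ and $Y=y-r$, each polynomial $f-r$ with $f\in\F$ is one of
\[
X,\quad Y,\quad X+Y,\quad aXY,\quad aXY+X,\quad aXY+Y,\quad aXY+X+Y.
\]
Moreover, the last four do not all occur.
\end{theorem}

The paper \cite{dlmrv} studies patterns made of $x$, $y$ and products of a linear polynomial in $x$ with a linear polynomial in $y$. It leaves open infinitely many patterns with two such products, and singles out $\{x,y,x(y+1),(x+1)y\}$ and $\{x,y,x(y+2),(x+2)y\}$. Theorem~\ref{thm:sym} disposes of all of them except the first and its rescalings.

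\begin{corollary}\label{cor:shifts}
Let $f(x,y)=q(a_1x+n)(b_1y+m)$ with $q\in\Q_{>0}$, $a_1,b_1\in\N$ and $m,n\in\Z$, and suppose that $f(x,y)\ne f(y,x)$ as polynomials. If $\{x,y,f(x,y),f(y,x)\}$ is partition regular over $\N$, then the two products are $axy+x$ and $axy+y$, where $a=qa_1b_1$. In particular, $\{x,y,x(y+2),(x+2)y\}$ is not partition regular.
\end{corollary}

The proofs are elementary. The four numbers in Theorem~\ref{thm:five} form a parallelogram with base point $xy$ and sides $x$ and $y$. The function $t\ln t$ has second derivative $1/t$, so its second difference over this parallelogram is close to $1$, whatever the sizes of $x$ and $y$. A monochromatic parallelogram would then solve an inhomogeneous linear equation, and such equations can be avoided by an argument of Rado \cite{rado43}.

Colorings built from a second difference are familiar in Euclidean Ramsey theory. They appear in the work of Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus \cite{egmrss}. The closest relative of ours that we know is Kova\v{c}'s coloring of the plane with no monochromatic rectangle of area one \cite{kovac}. In those settings the configuration has a prescribed size and a quadratic function is used. Here the size is unbounded, but it can be read off from the base point. For Theorem~\ref{thm:sym} we follow the $p$-adic approach of \cite{blm} and \cite{dlmrv}, adding two colorings that detect what happens at twice the valuation.

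We prove Theorem~\ref{thm:five} in Section~\ref{section:five}, where the main idea can be seen by itself. Section~\ref{section:two} brings the number of colors down to two. Section~\ref{section:sym} treats symmetric patterns, and Section~\ref{section:discussion} lists the cases that we could not decide.

\section{The two-variable case}\label{section:five}

Throughout, let $F(t)=t\ln t$ for $t>0$. For $B>0$ and $s,t\ge 0$, write
\[
\Delta(B;s,t)=F(B+s+t)-F(B+s)-F(B+t)+F(B).
\]

\begin{lemma}\label{lemma:delta}
We have
\[
\frac{st}{B+(s+t)/2}\le \Delta(B;s,t)\le \frac{st}{B}.
\]
\end{lemma}

\begin{proof}
Since $F''(t)=1/t$,
\[
\Delta(B;s,t)=\int_0^s\!\!\int_0^t\frac{du\,dv}{B+u+v}.
\]
The integrand is at most $1/B$, which gives the upper bound. The function $1/t$ is convex, and the mean of $B+u+v$ over the rectangle is $B+(s+t)/2$. Jensen's inequality gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
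Let $x,y\ge 2$ and put $\Delta=\Delta(xy;x,y)$. Then $(x+y)/2\le xy/2$, so Lemma~\ref{lemma:delta} gives
\[
2\le 3\Delta\le 3.
\]
Suppose that the four numbers have the same color. Then $3\Delta$ is a signed sum, with two plus signs and two minus signs, of four reals whose integer parts agree modulo $5$. Hence $3\Delta=5m+\eta$ with $m\in\Z$ and $|\eta|<2$. If $m\le 0$ then $3\Delta<2$, and if $m\ge1$ then $3\Delta>3$. Both are impossible.

It remains to deal with $x=1$ or $y=1$, when the pattern contains two consecutive integers. Adding the parity of $n$ to its color leaves no monochromatic copy in $\N$ at all.
\end{proof}

\section{Two colors}\label{section:two}

A single parallelogram cannot be excluded in this way with two colors, because a color class now confines $F$ only to half of a circle. We will use five parallelograms with a common base point. Each has one short side and one long side, and $F$ is almost affine along the short sides. An affine function that stays in half of a circle must have small increments on average, and the long sides will prevent this.

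For $d\in\R$, let $\|d\|$ be the distance from $d$ to $2\Z$. It satisfies the triangle inequality.

\begin{lemma}\label{lemma:arc}
Let $0<\varepsilon<1$, let $H\subset\R$ be a closed interval of length $2+\varepsilon$, and let $d_0,d_1,\dots,d_n$ be reals. Suppose that $d_0+\sum_{j\in J}d_j\in H+4\Z$ for every $J\subseteq\{1,\dots,n\}$. Then
\[
\sum_{j=1}^n\|d_j\|\le 2+(n+1)\varepsilon.
\]
\end{lemma}

\begin{proof}
Changing $d_j$ by a multiple of $4$ affects neither the hypothesis nor the conclusion, so assume that $|d_j|\le2$ for $1\le j\le n$. Call $j$ \emph{small} if $|d_j|<2-\varepsilon$. If $j$ is not small, then $\|d_j\|\le\varepsilon$.

Start with the set $J$ of small indices $j$ having $d_j<0$. Remove these from $J$ one at a time, and then insert the other small indices one at a time. The step for $j$ raises $d_0+\sum_{i\in J}d_i$ by $|d_j|<2-\varepsilon$. The intervals that make up $H+4\Z$ are separated by gaps of length $2-\varepsilon$, so the sum never leaves the interval in which it began. Therefore the sum of $|d_j|$ over small $j$ is at most $2+\varepsilon$. The lemma follows, as $\|d_j\|\le|d_j|$.
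\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We may assume that $x_1\le x_2\le x_3\le x_4$. Put $L=x_1>150$ and $E=x_1x_2x_3x_4$, and define
\[
(s_1,\dots,s_5)=(x_1,\ x_2,\ x_3,\ x_4,\ x_1x_2),\qquad t_j=E/s_j.
\]
As formal monomials, $E,s_1,\dots,s_5,t_1,\dots,t_5$ are squarefree and distinct. Write $s_J=\sum_{j\in J}s_j$ and $t_I=\sum_{j\in I}t_j$. Then $E+t_I+s_J$ is a multilinear expression for all $I,J\subseteq\{1,\dots,5\}$. We also have
\begin{equation}\label{eq:sizes}
s_j\le E/L,\qquad t_j\le E/L,\qquad s_is_j\le E/L\quad(i\ne j).
\end{equation}
For the last inequality, note that each such product is at most $x_3x_4$ or at most $x_1x_2x_4$.

Suppose that all the numbers $E+t_I+s_J$ have the same color. Then there is $\gamma\in\{0,2\}$ such that
\[
F(E+t_I+s_J)\in[\gamma,\gamma+2]+4\Z\qquad\text{for all }I,J.
\]
Let $B_I=E+t_I$ and $D_j(I)=F(B_I+s_j)-F(B_I)$. We will bound the average of $\sum_j\|D_j(I)\|$ from both sides.

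For the upper bound, fix $I$. Adding the $s_j$ with $j\in J$ in increasing order of $j$ gives
\[
F(B_I+s_J)-F(B_I)-\sum_{j\in J}D_j(I)=\sum_{j\in J}\Delta\Bigl(B_I;\ \sum_{i\in J,\ i<j}s_i,\ s_j\Bigr).
\]
By Lemma~\ref{lemma:delta} and \eqref{eq:sizes}, the right side lies between $0$ and $\sum_{i<j}s_is_j/E\le 10/L$. So Lemma~\ref{lemma:arc} applies with $n=5$, $\varepsilon=10/L$, $H=[\gamma-\varepsilon,\gamma+2]$, $d_0=F(B_I)$ and $d_j=D_j(I)$. We obtain
\begin{equation}\label{eq:upper}
\sum_{j=1}^5\|D_j(I)\|\le 2+\frac{60}{L}\qquad\text{for every }I.
\end{equation}

For the lower bound, let $j\notin I$. Then
\[
D_j(I\cup\{j\})-D_j(I)=\Delta(B_I;s_j,t_j).
\]
Here $s_jt_j=E$, and $E\le B_I\le B_I+s_j+t_j\le E(1+6/L)$ by \eqref{eq:sizes}. By Lemma~\ref{lemma:delta}, the difference lies in $[1-6/L,1]$. Hence
\[
\|D_j(I)\|+\|D_j(I\cup\{j\})\|\ge 1-\frac6L.
\]
For fixed $j$, the pairs $\{I,I\cup\{j\}\}$ partition the $32$ subsets of $\{1,\dots,5\}$. So the average of $\|D_j(I)\|$ over $I$ is at least $\frac12-\frac3L$. Summing over $j$ and comparing with \eqref{eq:upper} gives
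\[
\frac52-\frac{15}{L}\le 2+\frac{60}{L}.
\]
This says that $L\le150$, a contradiction.
\end{proof}

\section{Symmetric bilinear patterns}\label{section:sym}

Let $p$ be an odd prime. For a nonzero $p$-adic integer $N$, let $v(N)$ be its valuation and let $u(N)=N/p^{v(N)}$. Set $v(0)=\infty$. The \emph{last digit} of $N$ is $u(N)\bmod p$. Because $p$ is odd,
\begin{equation}\label{eq:digit}
v(N+N')=\min(v(N),v(N'))\quad\text{whenever $N$ and $N'$ have the same last digit.}
\end{equation}

We first treat the example from \cite{dlmrv} directly, since the coloring is easy to write down.

\begin{proposition}
There is a $7$-coloring of $\N$ with no monochromatic $\{x,y,x(y+2),(x+2)y\}$.
\end{proposition}

\begin{proof}
Take $p=3$. Use two colors for the multiples of $3$, according to their last digit, and one color for the numbers $n\equiv1\pmod3$. Use four colors for the numbers $n\equiv2\pmod 3$, according to the last digit of $n+1$ and the parity of $\lfloor\log_2v(n+1)\rfloor$.

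Suppose that the pattern is monochromatic, so that $x\equiv y\pmod 3$. If $x\equiv0$, then $x$ and $x(y+2)$ have different last digits. If $x\equiv1$, then $x(y+2)\equiv0$. So $x\equiv y\equiv2$. Put $X=x+1$ and $Y=y+1$, and let
\[
Z_1=x(y+2)+1=XY+X-Y,\qquad Z_2=(x+2)y+1=XY-X+Y.
\]
Since $Z_1+Z_2=2XY$, \eqref{eq:digit} gives $\min(v(Z_1),v(Z_2))=v(X)+v(Y)$. Since $Z_1-Z_2=2(X-Y)$, it follows that $v(X-Y)\ge v(X)+v(Y)$. Both $v(X)$ and $v(Y)$ are positive, so they must be equal. Thus one of $Z_1,Z_2$ has valuation $2v(X)$. But $\lfloor\log_2 2v(X)\rfloor$ and $\lfloor\log_2v(X)\rfloor$ have different parities.
\end{proof}

In general we use a sequence of finer and finer colorings and pass to a limit.

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Choose an odd prime $p$ that divides no numerator or denominator of a nonzero coefficient appearing in $\F$. Fix $f_0\in\F$ with an $xy$ term. Let $R$ be the set of roots in $\Z_p$ of the quadratic $f_0(t,t)-t$, so that $|R|\le2$. For $w\ge0$, define a homomorphism $\theta_w\colon\Z_p\to\R/\Z$ by
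\[
\theta_w(N)=\frac{N\bmod p^{2w+1}}{p^{2w+1}}.
\]

For $M\ge2$, let $\chi_M$ be the finite coloring of $\N$ that records the following data about $n$.
\begin{enumerate}[(i)]
\item The numbers $\min(n,M)$, $\;n\bmod p^M$, and $\lfloor M\log_2n\rfloor\bmod M^2$.
\end{enumerate}
For each $r\in R$ it also records whether $n=r$. If not, then with $N=n-r$ and $w=v(N)$ it records the following.
\begin{enumerate}[(i)]\setcounter{enumi}{1}
\item The residues $w\bmod M$ and $u(N)\bmod p^M$.
\item Whether $w=0$, and otherwise the parity of $\lfloor\log_2w\rfloor$.
\item The arc $[j/M,(j+1)/M)$ that contains $\theta_w(N)$.
\end{enumerate}

Each $n<M$ has a color of its own, so only finitely many $\chi_M$-monochromatic copies of $\F$ contain such an $n$. Hence for every $M$ we can choose $(x_M,y_M)$ at which the values of $\F$ are monochromatic and at least $M$. We drop the subscripts and take all limits as $M\to\infty$ along a subsequence.

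By compactness we may assume that $x\to r$ for some $r\in\Z_p$. By (i), $f(x,y)\to r$ in $\Z_p$ for every $f\in\F$, and in particular $y\to r$. So $f(r,r)=r$ for all $f\in\F$, and $r\in R$. Write $X=x-r$ and $Y=y-r$. If $f=a_fxy+b_fx+c_fy+d_f$, then
\begin{equation}\label{eq:Z}
Z_f:=f-r=a_fXY+\beta_fX+\alpha_fY,\qquad \beta_f=a_fr+b_f,\quad\alpha_f=a_fr+c_f.
\end{equation}
The values of $\F$ tend to infinity in $\R$, so $Z_f\ne0$ for large $M$.

We will use two facts about any $f,g\in\F$.
\begin{enumerate}[(a)]
\item If $Z_f/Z_g$ has a nonzero limit in $\Q_p$, then the limit is $1$. Indeed, $v(Z_f)-v(Z_g)$ is bounded and divisible by $M$, so it is eventually $0$. Also $u(Z_f)/u(Z_g)\to1$ by (ii).
\item If $f(x,y)/g(x,y)$ has a positive limit in $\R$, then the limit is $1$. Indeed, $\lfloor M\log_2f\rfloor-\lfloor M\log_2g\rfloor$ is $O(M)$ and divisible by $M^2$, so it is eventually $0$.
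\end{enumerate}

As $\F$ is symmetric, we may exchange $x$ and $y$ where necessary and assume that $v(X)\le v(Y)$. We may also assume that $Y/X\to\kappa\in\Z_p$. By (a), $\kappa\in\{0,1\}$. By \eqref{eq:Z} we have $Z_f/X\to\beta_f+\kappa\alpha_f$, so (a) also gives
\begin{equation}\label{eq:01}
\beta_f+\kappa\alpha_f\in\{0,1\}\qquad\text{for every }f\in\F.
\end{equation}

We claim that $\kappa=0$. Suppose instead that $\kappa=1$. Then for large $M$ the valuations $v(X)$ and $v(Y)$ have a common value $w\ge1$. Let $a,\alpha,\beta,Z$ be the quantities in \eqref{eq:Z} for $f_0$. By the choice of $p$, $v(aXY)=2w$. By \eqref{eq:01}, $\alpha+\beta$ is $0$ or $1$.

Suppose that $\alpha+\beta=0$. The member $f_0(y,x)$ of $\F$ gives $Z'=aXY+\alpha X+\beta Y$, so $Z+Z'=2aXY$. By (ii), $Z$ and $Z'$ have the same last digit. By \eqref{eq:digit}, one of them has valuation $2w$, and this contradicts (iii).

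Suppose that $\alpha+\beta=1$. This is a linear equation for $r$ with rational coefficients and leading coefficient $2a\ne0$. So $r,\alpha,\beta$ are rational. Since $\alpha,\beta\in\Z_p$, they have a common denominator $q$ prime to $p$. Now
\[
q\beta(Z-X)+q\alpha(Z-Y)=qaXY.
\]
We have $Z/X\to1$, so $Z,X,Y$ all have valuation $w$ for large $M$. Apply $\theta_w$ to both sides. By (iv), the image of the left side is within $(|q\alpha|+|q\beta|)/M$ of $0$. The right side has valuation exactly $2w$, so its image is a nonzero multiple of $1/p$ in $\R/\Z$. This is impossible for large $M$, and the claim follows.

Now \eqref{eq:01} says that $\beta_f\in\{0,1\}$ for all $f\in\F$. Applying this to $f(y,x)$ gives $\alpha_f\in\{0,1\}$. The relation $\beta_{f_0}=a_{f_0}r+b_{f_0}$ shows that $r$ is rational. In $\R$ we have $f(x,y)/(xy)\to a_f$, so $a_f\ge0$, and by (b) all the nonzero $a_f$ equal a single number $a>0$. Finally, $a_f,\alpha_f,\beta_f$ do not all vanish, because $Z_f\ne0$. So each $f-r$ is one of the seven listed polynomials.

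Suppose that the last four all occur. Multiplied by $a$, they form the pattern of Theorem~\ref{thm:five} in the variables $aX$ and $aY$. Color $n$ by $\lfloor 3F(a(n-r))\rfloor\bmod5$ if $a(n-r)\ge2$, and give each of the finitely many other $n$ a color of its own. By Theorem~\ref{thm:five}, only finitely many copies of $\F$ are monochromatic, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:shifts}]
Apply Theorem~\ref{thm:sym}. The polynomial $f$ has an $xy$ term and is not symmetric. So, possibly after exchanging the variables,
\[
f=a(x-r)(y-r)+x=axy+(1-ar)x-ary+ar^2,\qquad a=qa_1b_1.
\]
As $f$ is a product of a polynomial in $x$ and a polynomial in $y$, its coefficients satisfy $a\cdot ar^2=(1-ar)(-ar)$. Hence $ar=0$, so $r=0$ and $f=axy+x$.
\end{proof}

\section{Discussions and Open Problems}\label{section:discussion}

Theorem~\ref{thm:sym} gives only a necessary condition. Up to an affine change of variables, it leaves three maximal symmetric bilinear patterns, and we have not been able to decide any of them.

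\begin{question}
Which of the following are partition regular over $\N$?
\[
\{x,y,x+y,xy,xy+x+y\},\qquad \{x,y,x+y,xy,xy+x,xy+y\},
\]
\[
\{x,y,x+y,xy+x,xy+y,xy+x+y\}.
\]
\end{question}

The last two contain $\{x,y,x(y+1),(x+1)y\}$, and this problem from \cite{dlmrv} stays open. It is now the only one of its kind. Consider a partition regular pattern made of $x$, $y$ and two distinct products of the form in Corollary~\ref{cor:shifts}. By \cite[Theorem D]{dlmrv}, either the products are mirror images of each other, or they are $qxy$ and one of $qxy+x$, $qxy+y$. Patterns of the second type are shown there to be partition regular. By Corollary~\ref{cor:shifts}, a pattern of the first type must be a rescaling of $\{x,y,x(y+1),(x+1)y\}$.

The number of variables in Theorem~\ref{thm:five} is clearly least possible. We do not know whether the same is true of Theorem~\ref{thm:two}.

\begin{question}
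Let $k=2$ or $k=3$. Does every $2$-coloring of $\N$ admit arbitrarily large $x_1,\dots,x_k$ whose multilinear expressions all have the same color?
\end{question}

Finally, the colorings in Sections~\ref{section:five} and~\ref{section:two} depend on two features of the problem. The first is that the product $xy$ is larger than both of its factors, so they give no obstruction over $\Q$, where $x$ and $y$ may be small. The second is that the base point of a parallelogram equals the product of its sides, which forces a variable to occur in two summands of one expression. Sums of products over pairwise disjoint sets of variables never form such a parallelogram. This explains why the obstruction does not affect Hindman's conjecture.

\begin{thebibliography}{99}

\bibitem{alweiss} R. Alweiss, \emph{Monochromatic sums and products over $\Q$}, arXiv:2307.08901.

\bibitem{blm} J. M. Barrett, M. Lupini and J. Moreira, \emph{On Rado conditions for nonlinear Diophantine equations}, European J. Combin. 94 (2021).

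\bibitem{bowen} M. Bowen, \emph{Monochromatic products and sums in $2$-colorings of $\N$}, Adv. Math. 462 (2025).

\bibitem{bs} M. Bowen and M. Sabok, \emph{Monochromatic products and sums in the rationals}, Forum Math. Pi 12 (2024).

\bibitem{dlmrv} M. Di Nasso, L. Luperi Baglini, R. Mennuni, M. Ragosta and A. Vegnuti, \emph{Monochromatic sums and quotients in $\N$}, arXiv:2603.03115.

\bibitem{erdos} P. Erd\H{o}s, \emph{Problems and results on combinatorial number theory III}, Number Theory Day, Lecture Notes in Math. 626, Springer, 1977, 43--72.

\bibitem{egmrss} P. Erd\H{o}s, R. L. Graham, P. Montgomery, B. L. Rothschild, J. Spencer and E. G. Straus, \emph{Euclidean Ramsey theorems I}, J. Combin. Theory Ser. A 14 (1973), 341--363.

\bibitem{goswami} S. Goswami, \emph{Monochromatic translated product and answering Sahasrabudhe's conjecture}, Advances in Combinatorics 2026:2, 6 pp.

\bibitem{hindman74} N. Hindman, \emph{Finite sums from sequences within cells of a partition of $N$}, J. Combin. Theory Ser. A 17 (1974), 1--11.

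\bibitem{hindman79} N. Hindman, \emph{Partitions and sums and products of integers}, Trans. Amer. Math. Soc. 247 (1979), 227--245.

\bibitem{hindman80} N. Hindman, \emph{Partitions and sums and products---two counterexamples}, J. Combin. Theory Ser. A 29 (1980), 113--120.

\bibitem{kovac} V. Kova\v{c}, \emph{Coloring and density theorems for configurations of a given volume}, arXiv:2309.09973.

\bibitem{moreira} J. Moreira, \emph{Monochromatic sums and products in $\N$}, Ann. of Math. 185 (2017), 1069--1090.

\bibitem{openai} OpenAI, \emph{Monochromatic finite sums and products in the positive integers}, preprint, September 2026, github.com/openai/math.

\bibitem{rado} R. Rado, \emph{Studien zur Kombinatorik}, Math. Z. 36 (1933), 424--480.

\bibitem{rado43} R. Rado, \emph{Note on combinatorial analysis}, Proc. London Math. Soc. (2) 48 (1943), 122--160.

\end{thebibliography}

\end{document}
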